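# Periods satisfy the tautological system: a proof by Fubini's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lian and Yau proved that the periods of a family of complete intersections in a compact complex manifold satisfy an explicit system of differential equations, the tautological system. The existing proofs pass to a meromorphic form on the ambient space, differentiate it, and return to the subvariety by residue theory. We give a proof in which no pole appears. Its main step is Fubini's theorem followed by the chain rule, and it works unchanged for zero loci of sections of any vector bundle. We also give a short proof of the global Poincaré residue formula of Lian and Yau, which the differential equations no longer require.

## 1. The theorem

Let $X$ be a compact connected complex manifold of dimension $d$. Let $E$ be a holomorphic vector bundle of rank $s<d$, and put $n=d-s$. Let a complex Lie group $\hat G$ act holomorphically on $X$, and compatibly on $E$ by bundle automorphisms. It acts on sections by $(g\sigma)(x)=g(\sigma(g^{-1}x))$. Fix an invariant subspace $W\subset H^0(X,E)$, and put
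$$V=W^*,\qquad T=H^0(X,K_X\otimes\det E).$$
Let $B\subset W$ be the open set of sections transverse to the zero section. For $\sigma\in B$, the zero locus $Y_\sigma$ is a compact complex manifold of dimension $n$.

**The forms.** In a local frame of $E$, a section $\sigma$ is a map $(\sigma_1,\dots,\sigma_s)$ to $\mathbb C^s$, and $\tau\in T$ is a holomorphic $d$-form. Write $d\sigma=d\sigma_1\wedge\dots\wedge d\sigma_s$. Where $d\sigma\ne0$ we can locally write $\tau=d\sigma\wedge\rho$. The restriction of $\rho$ to each level set of $\sigma$ is uniquely determined; it is the Gelfand–Leray form $\tau/d\sigma$. If $\tau=f\,dz_1\wedge\dots\wedge dz_d$ in suitably ordered coordinates, then
$$\frac{\tau}{d\sigma}=\frac{f\,dz_{s+1}\wedge\dots\wedge dz_d}{\det(\partial\sigma_i/\partial z_j)_{i,j\le s}}.\tag{1}$$
At points of $Y_\sigma$, a change of frame multiplies $\tau$ and $d\sigma$ by the same determinant. So on $Y_\sigma$ these forms glue to a holomorphic $n$-form $R_\sigma(\tau)$. This is the usual adjunction map.

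**The periods.** The projection $\mathcal Y=\{(x,\sigma)\in X\times B:\sigma(x)=0\}\to B$ is a proper submersion, so it is locally trivial by Ehresmann's theorem. A class $\gamma\in H_n(Y_{\sigma^0},\mathbb Z)$ therefore determines classes $\gamma_\sigma\in H_n(Y_\sigma,\mathbb Z)$ for $\sigma$ near $\sigma^0$. The period integral is
$$\Pi_\gamma(\tau;\sigma)=\int_{\gamma_\sigma}R_\sigma(\tau).$$

**The operators.** For $\zeta\in W$ and a smooth function $F$ on an open subset of $W$, put
$$\partial_\zeta F(\sigma)=\frac{\partial}{\partial t}\Big|_{t=0}F(\sigma+t\zeta).$$
Here $t$ is complex and $\partial/\partial t$ is the Wirtinger derivative, so $\partial\bar t/\partial t=0$. In this way each $p\in\operatorname{Sym}W=\mathbb C[V]$ gives a constant coefficient operator $p(\partial)$.

Let $p_x\in\operatorname{Sym}E_x$ be the image of $p$ under evaluation $W\to E_x$, and let
$$I=\{p\in\operatorname{Sym}W: p_x=0\text{ for all }x\in X\}.$$
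This is the homogeneous ideal of polynomials vanishing on the image of the dual map $E^*\to V$. Let $\hat X\subset V$ be its zero set.

Finally, for $\xi\in\hat{\mathfrak g}$ and holomorphic $F$, put $Z_\xi F(\sigma)=\frac{d}{dt}\big|_{t=0}F(e^{-t\xi}\sigma)$. On polynomials, $Z_\xi$ is the derivation extending the action of $\xi$ on $V$.

**Theorem A.**

**(a)** *For all $\gamma$ and all $\tau\in T$, the period $\Pi_\gamma(\tau;\sigma)$ is holomorphic in $\sigma$ and satisfies*
$$p(\partial)\,\Pi_\gamma(\tau;\sigma)=0\qquad(p\in I),\tag{2}$$
$$Z_\xi\,\Pi_\gamma(\tau;\sigma)=\Pi_\gamma(\xi\tau;\sigma)\qquad(\xi\in\hat{\mathfrak g}).\tag{3}$$

**(b)** *If $\hat G$ has finitely many orbits on $\hat X$, this system is holonomic. More precisely, let $D$ be the Weyl algebra of $W$ and $S$ any finite dimensional $\hat{\mathfrak g}$-module. Then the $D$-module*
$$\mathcal M(S)=(D\otimes S)\big/\big\langle\, p(\partial)\otimes u,\ \ Z_\xi\otimes u-1\otimes\xi u\ :\ p\in I,\ \xi\in\hat{\mathfrak g},\ u\in S\,\big\rangle$$
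*is holonomic.*

**The case of Lian and Yau.** In [LY] one has $G$-equivariant line bundles $L_1,\dots,L_s$ without base points. Take
$$E=\bigoplus L_i,\qquad W=\bigoplus H^0(X,L_i),\qquad \hat G=G\times(\mathbb C^\times)^s,$$
where $(t_1,\dots,t_s)$ acts on $L_i$ by $t_i^{-1}$, and hence on $V_i=H^0(X,L_i)^*$ by $t_i$. The image of $E^*\to V$ is the cone over the image of $X$ in $\prod\mathbb PV_i$. So $I$ is their ideal $I(\hat X,V)$.

The generator $\xi$ of the $i$th factor $\mathbb C^\times$ acts on $T$ by $-1$, so (3) includes the Euler equations $(Z_\xi+1)\Pi_\gamma=0$. Thus (a) is exactly the enhanced tautological system of [LY, Theorem 8.9].

Suppose that $\frac d{dt}\big|_{t=0}(e^{t\xi})^*\tau_0=\lambda_0(\xi)\tau_0$ for $\xi\in\mathfrak g$. This is the sign convention in the proof of [LY, Theorem 8.8], and it means $\xi\tau_0=-\lambda_0(\xi)\tau_0$. Then (3) reads $(Z_\xi+\beta(\xi))\Pi_\gamma(\tau_0;\sigma)=0$ with $\beta=(\lambda_0;1,\dots,1)$, which gives that theorem.

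If $S$ is a line with character $-\beta$, then $\mathcal M(S)$ is their module $\tau(\hat X,V,\hat G,\beta)$. So (b) contains [LY, Theorem 8.3]. Their other main result, the global residue formula, is Theorem B in §4.

## 2. Earlier proofs, and what is new

The toric case of Theorem A goes back to Gelfand–Kapranov–Zelevinsky [GKZ] and Batyrev [Ba]. Lian, Song and Yau [LSY] treated partial flag varieties. The general proof in [LY] has three stages.

1. Develop a theory of Calabi–Yau principal bundles, and use it to write $R_\sigma(\tau)$ as the residue of an explicit meromorphic form [LY, §§2–4, 6–7].
2. Rewrite the period as the integral of that form over a tube around $\gamma$. This rests on Leray's tube construction and residue theorem [Le], iterated $s$ times.
3. Differentiate the meromorphic form under the integral sign.

For anticanonical hypersurfaces, Huang, Lian and Zhu [HLZ, §2] work directly with $1/\sigma$ as a meromorphic top form. Doing the same with $\tau/(\sigma_1\cdots\sigma_s)$ removes stage 1. That is the simplest proof I can assemble from the literature, and it still depends on stage 2.

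Huang, Lian, Yau and Yu [HLYY, §§2–3] extended the theorem to vector bundles with $\det E\cong K_X^{-1}$ on Fano manifolds. They keep the principal bundle and differentiate under the residue sign, which requires residues at poles of higher order. They also indicate a route through Cayley's trick [HLYY, §5].

**What is new is a proof of (2) that needs neither stage 1 nor stage 2.** It uses no principal bundle, meromorphic form, tube or residue theorem, and no induction on the codimension. Poincaré duality on a single fibre turns the period into an integral over $Y_\sigma$, and the one identity (4) below does the rest. The argument also proves more:

- It needs no splitting, positivity or base point hypothesis on $E$, and no relation between $\det E$ and $K_X$. So it gives the differential equations of [LY] and [HLYY] at once.
- It shows that (2) is local on $X$ and does not depend on cycles. The equations hold after pairing $R_\sigma(\tau)$ with any smooth form, closed or not.

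The underlying principle is classical: a superposition of plane waves satisfies the constant coefficient equations that each wave satisfies. It explains John's equation [J] and its analogues for the complex Radon transform [GGV]. For toric varieties, Hosono, Lian and Yau note that the operators in (2) kill every differentiable function of the defining polynomial [HLY, Proposition 3.2]. The observation here is that the period is already such a superposition on $X$, with weights that are *antiholomorphic* in $\sigma$, so that $p(\partial)$ does not see them.

The proof of (3) is the usual invariance argument, applied to $Y_\sigma$ itself. The proof of (b) is the standard one [Ho; LSY, §3], included for completeness.

## 3. Proof of Theorem A

Apart from Ehresmann's theorem, which is needed to define periods, part (a) uses three textbook facts (see, for example, [BT, Chapter I]).

- *Fibre integration.* Consider a submersion of oriented manifolds and a smooth form on whose support it is proper. Integration along the fibres gives a smooth form, commutes with $d$ up to sign, and satisfies Fubini's theorem.
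- *Poincaré duality.* If $Y$ is a compact oriented manifold of real dimension $2n$ and $\gamma\in H_n(Y,\mathbb Z)$, there is a closed $n$-form $\alpha_0$ with $\int_\gamma\rho=\int_Y\rho\wedge\alpha_0$ for all closed $n$-forms $\rho$.
- A compact submanifold is a smooth retract of one of its neighbourhoods.

### 3.1. The main step

**Proposition.** *Let $\sigma^0\in B$ and $\tau\in T$. Let $\alpha$ be any smooth $n$-form on a neighbourhood of $Y_{\sigma^0}$ in $X$. Then*
$$\Phi(\sigma)=\int_{Y_\sigma}R_\sigma(\tau)\wedge\alpha$$
*is smooth near $\sigma^0$, and $p(\partial)\Phi=0$ there for every $p\in I$.*

*Proof.* Since $X$ is compact, $Y_\sigma$ lies in any given neighbourhood of $Y_{\sigma^0}$ once $\sigma$ is close to $\sigma^0$. By a partition of unity we may therefore assume that $\alpha$ has compact support in a small chart $U$ about a point of $Y_{\sigma^0}$. We take $U$ so small that $E|_U$ is trivial and (1) holds on $U$ for all $\sigma$ in a ball $B_0$ about $\sigma^0$.

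Integrate over all the level sets:
$$F(\sigma,w)=\int_{\{x\in U:\ \sigma(x)=w\}}\frac{\tau}{d\sigma}\wedge\alpha\qquad(\sigma\in B_0,\ w\in\mathbb C^s).$$
Then $\Phi(\sigma)=F(\sigma,0)$. The function $F$ is smooth, because it is a fibre integral for the submersion $(\sigma,x)\mapsto(\sigma,\sigma(x))$, which is proper on $B_0\times\operatorname{supp}\alpha$.

Let $\varphi\in C_c^\infty(\mathbb C^s)$ and write $dw=dw_1\wedge\dots\wedge dw_s$. The map $\sigma:U\to\mathbb C^s$ pulls $\overline{dw}\wedge dw$ back to $\overline{d\sigma}\wedge d\sigma$, and $d\sigma\wedge(\tau/d\sigma)=\tau$. So Fubini's theorem gives
$$\int_{\mathbb C^s}\varphi(w)\,F(\sigma,w)\;\overline{dw}\wedge dw=\int_U\varphi(\sigma(x))\;\overline{d\sigma}\wedge\tau\wedge\alpha.\tag{4}$$

Apply $p(\partial)$ in the variable $\sigma$. Both integrands are smooth, with support in compact sets independent of $\sigma$, so we may differentiate under the integrals. On the right, $\tau\wedge\alpha$ does not depend on $\sigma$, and $\overline{d\sigma}$ is antiholomorphic in $\sigma$. Hence $p(\partial)$ acts only on $\varphi(\sigma(x))$.

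The map $\sigma\mapsto\sigma(x)$ is complex linear, so the chain rule gives $\partial_\zeta[\varphi(\sigma(x))]=(\partial_{\zeta(x)}\varphi)(\sigma(x))$. Iterating, and using $p_x=0$,
$$p(\partial)\big[\varphi(\sigma(x))\big]=\big(p_x(\partial)\varphi\big)(\sigma(x))=0.$$
Thus $\int\varphi(w)\,p(\partial)F(\sigma,w)\,\overline{dw}\wedge dw=0$ for every $\varphi$. The continuous function $p(\partial)F$ therefore vanishes identically. Put $w=0$. ∎

### 3.2. Equations (2) and holomorphy

Put $Y=Y_{\sigma^0}$ and let $\alpha_0$ be Poincaré dual to $\gamma$ on $Y$. Pull it back by a retraction to a closed form $\alpha$ on a neighbourhood $N$ of $Y$ in $X$.

For $\sigma$ in a small ball about $\sigma^0$, a trivialization of $\mathcal Y$ gives orientation preserving diffeomorphisms $j_\sigma:Y\to Y_\sigma\subset N$, with $j_{\sigma^0}=\mathrm{id}$ and $\gamma_\sigma=j_{\sigma*}\gamma$. These maps are homotopic in $N$, so $j_\sigma^*\alpha$ is cohomologous to $\alpha_0$. The holomorphic top form $R_\sigma(\tau)$ is closed, and therefore
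$$\Pi_\gamma(\tau;\sigma)=\int_Yj_\sigma^*R_\sigma(\tau)\wedge\alpha_0=\int_{Y_\sigma}R_\sigma(\tau)\wedge\alpha.\tag{5}$$
The Proposition now gives (2).

The holomorphy of periods is classical, and it also follows from (5). Let $\nu$ be a constant holomorphic volume form on $W$. By (1), $\nu\wedge R_\sigma(\tau)$ is a well defined holomorphic top form on $\mathcal Y$. Its product with $\alpha$ is closed, so the fibre integral $\Pi_\gamma(\tau;\cdot)\,\nu$ is closed. This says that $\bar\partial\,\Pi_\gamma(\tau;\cdot)=0$.

### 3.3. Equations (3)

An element $g\in\hat G$ maps $Y_\sigma$ isomorphically onto $Y_{g\sigma}$. Transport a chart and a frame by $g$. In the transported chart and frame, $(g\sigma,g\tau)$ has the same components as $(\sigma,\tau)$ had in the original ones. So (1) gives
$$g^*R_{g\sigma}(g\tau)=R_\sigma(\tau).\tag{6}$$
Take $g=e^{t\xi}$ with $t$ small. The translates by $g$ of a cycle in $Y_\sigma$ form a continuous family of cycles in the fibres of $\mathcal Y$, so $g_*\gamma_\sigma=\gamma_{g\sigma}$. Integrating (6) gives $\Pi_\gamma(g\tau;g\sigma)=\Pi_\gamma(\tau;\sigma)$, that is,
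$$\Pi_\gamma(\tau;e^{-t\xi}\sigma)=\Pi_\gamma(e^{t\xi}\tau;\sigma).$$
The period is linear in $\tau$, so differentiating at $t=0$ gives (3). This proves (a).

### 3.4. Holonomicity

Filter $\mathcal M(S)$ by the order of differential operators. The associated graded module is generated over $\mathbb C[W\times V]$ by the image of $S$. It is killed by the symbols $p(a)$ for $p\in I$, and by the symbols $\langle\xi a,\sigma\rangle$ of the $Z_\xi$. So the characteristic variety lies in
$$\Lambda=\{(\sigma,a)\in W\times V:\ a\in\hat X,\ \sigma\perp\hat{\mathfrak g}a\}.$$
The locally closed algebraic set $\{a\in\hat X:\dim\hat{\mathfrak g}a=r\}$ is a finite union of $r$-dimensional orbits, so its dimension is at most $r$. The fibres of $\Lambda$ over it have dimension $\dim W-r$. Hence $\dim\Lambda\le\dim W$, and $\mathcal M(S)$ is holonomic. ∎

The hypothesis of (b) holds in the setting of [LY] whenever $G$ has finitely many orbits on $X$. Indeed, $E^*=\bigoplus L_i^{-1}$ has $2^s$ orbits of $\hat G$ over each orbit of $G$, and it maps onto $\hat X$. This covers toric manifolds and flag varieties.

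## 4. The global Poincaré residue formula

Nothing above depends on this section.

Let $\pi:M\to X$ be a holomorphic principal $H$-bundle, with $H$ acting on the right. Let $v_1,\dots,v_q$ be the vector fields generated by a basis of $\mathfrak h$, and write $h^*$ for pullback by $m\mapsto mh$.

A character $\chi$ of $H$ defines the line bundle $L_\chi=M\times_H\mathbb C_\chi$. Its pullback to $M$ has the frame $e_\chi(m)=[m,1]$, which satisfies $e_\chi(mh)=\chi(h)e_\chi(m)$. A section $\psi$ of $L_\chi$ is represented by the function $\psi_M$ defined by $\pi^*\psi=\psi_Me_\chi$.

A *CY structure* with character $\chi_M$ is a nowhere vanishing holomorphic top form $\omega$ on $M$ with $h^*\omega=\chi_M(h)\omega$. Put
$$\Omega=\iota_{v_1}\cdots\iota_{v_q}\omega,\qquad\kappa(h)=\chi_M(h)\det\operatorname{Ad}(h).$$
As in [LY, §5], the Poincaré residue of a form locally equal to $\frac{d\sigma_1}{\sigma_1}\wedge\dots\wedge\frac{d\sigma_s}{\sigma_s}\wedge\rho$, with $\rho$ holomorphic, is by definition $\rho|_{Y_\sigma}$.

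**Theorem B.**

**(a)** *The rule $e_\kappa\mapsto\Omega$ gives a bijection from CY structures with character $\chi_M$ to isomorphisms $L_\kappa\to K_X$. If $M$ is $G$-equivariant, invariant structures correspond to equivariant isomorphisms.*

**(b)** *Let $\omega$ be a CY structure, and let $E=\bigoplus L_i$ with $\det E=L_\chi$. Use any isomorphism $L_\kappa\cong K_X$ to regard each $\tau\in T$ as a section of $L_{\chi\kappa}$. There is a constant $c\neq0$, independent of $E$, such that for all $\tau\in T$ and $\sigma\in B$, with $\psi=\sigma_1\cdots\sigma_s$, the form $(\tau_M/\psi_M)\Omega$ descends to $X$ and*
$$R_\sigma(\tau)=c\,\operatorname{Res}\frac{\tau_M}{\psi_M}\,\Omega.$$
*For the isomorphism given by (a), $c=1$.*

**(c)** *The bundle $K_X^\times$ of nonzero vectors in $K_X$ has a canonical $\operatorname{Aut}X$-invariant CY structure, Calabi's form. For it, and the tautological identification $L_\kappa=K_X$, one has $c=1$.*

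**(d)** *The map $\tau\mapsto(R_\sigma(\tau))_{\sigma\in B}$ is equivariant. It is injective if $\bigcup_{\sigma\in B}Y_\sigma$ is dense in $X$.*

This contains [LY, Theorems 3.3, 6.3, 6.6 and 7.2]. The correspondence in (a) is due to Lian and Yau and is stated in this form in [HLYY, §2]. The shortcut is to use $\Omega$ itself as the frame of $\pi^*K_X$, which makes (b) a division.

*Proof.* (a) The $v_i$ form a frame of the vertical tangent bundle. So $\iota_{v_1}\cdots\iota_{v_q}$ maps $K_M$ isomorphically onto the bundle of $d$-forms killed by all vertical vectors, which is $\pi^*K_X$.

Pullback by $h$ transforms the $v_i$ by $\operatorname{Ad}(h)$. Hence, for any top form $\omega$,
$$h^*\Omega=\det\operatorname{Ad}(h)\;\iota_{v_1}\cdots\iota_{v_q}h^*\omega.$$
So $\omega$ is a CY structure with character $\chi_M$ exactly when $\Omega$ is a frame of $\pi^*K_X$ with $\Omega(mh)=\kappa(h)\Omega(m)$. This is the condition for $e_\kappa\mapsto\Omega$ to descend to an isomorphism $L_\kappa\to K_X$. The equivariant statement follows because $e_\kappa$ and the $v_i$ are $G$-invariant.

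(b) Any isomorphism $L_\kappa\to K_X$ sends $e_\kappa$ to $c\,\Omega$, where $c$ is a nowhere vanishing holomorphic function on $X$, hence a constant. Then
$$\pi^*\tau=c\,\tau_M\,e_\chi\otimes\Omega,\qquad\pi^*\psi=\psi_M\,e_\chi.$$
The quotient $\tau/\psi$ is a meromorphic section of $K_X$, and dividing gives $\pi^*(\tau/\psi)=c\,(\tau_M/\psi_M)\,\Omega$. Near a point of $Y_\sigma$, in frames of the $L_i$, write $\tau=d\sigma\wedge\rho$. Then
$$\frac\tau\psi=\frac{d\sigma_1}{\sigma_1}\wedge\dots\wedge\frac{d\sigma_s}{\sigma_s}\wedge\rho,$$
so $\operatorname{Res}(\tau/\psi)=\rho|_{Y_\sigma}=R_\sigma(\tau)$.

(c) For $M=K_X^\times$ and $\kappa(h)=h$, the map $[m,1]\mapsto m$ is an $\operatorname{Aut}X$-equivariant isomorphism $L_\kappa\to K_X$. Apply (a) and (b). Explicitly, write $m=y\,dz_1\wedge\dots\wedge dz_d$ and take $v_1=y\,\partial/\partial y$. Then $\Omega=y\,dz_1\wedge\dots\wedge dz_d$, and $\omega=dy\wedge dz_1\wedge\dots\wedge dz_d$ is Calabi's form.

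(d) Equivariance is (6). By (1), $R_\sigma(\tau)=0$ only if $\tau$ vanishes on $Y_\sigma$, which gives injectivity. ∎

**Remark.** For $M=L^\times$, part (a) says that a CY structure exists exactly when $K_X$ is a power of $L$. This is the rank one classification in [LY]. The proof of [LY, Theorem 7.2] appeals to the uniqueness of CY structures up to a scalar [LY, Theorem 3.12]. In general that uniqueness holds only after the character is fixed; see the example in [CL, §2]. With the character fixed, it follows at once from (a).
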